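\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[WIDE approach to nonconvex viscoelasticity]{Weighted Inertia-Dissipation-Energy approach to viscoelasticity beyond the Andrews--Ball condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of the Kelvin--Voigt system $\rho u_{tt}-\dive(\CC\nabla u_t+DW(\nabla u))=0$ in several space dimensions, for stored energies $W$ that are not semiconvex. The solutions are limits of minimizers of strictly convex Weighted Inertia-Dissipation-Energy (WIDE) functionals. In two and three dimensions, $W$ may be superquadratic with arbitrarily fast growth, provided that $DW$ satisfies a one-sided Lipschitz bound when one of the two arguments stays bounded. This covers a family of polyconvex energies of Ogden type and all polynomials with positive leading part. The quasistatic case $\rho=0$ is included. The stress is identified through a weighted limsup inequality on balls shrinking to a point. Finally, for $\rho>0$ we show that no monotonicity assumption is needed when the growth of the energy is at most Sobolev-critical.
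\end{abstract}

\maketitle

\section{Introduction}

The Kelvin--Voigt system
\begin{equation}\label{eq:KV}
\rho u_{tt}-\dive\big(\CC\nabla u_t+DW(\nabla u)\big)=0\quad\text{in }(0,\infty)\times\Omega,\qquad \Omega\subset\R^d,
\end{equation}
is the basic dynamic model for a viscoelastic solid with a nonconvex stored energy $W$ \cite{AB,Pego,Rybka}. Its energy estimate gives no compactness for the strain $\nabla u$, and oscillations of the initial strain can indeed persist \cite{FD,KLST,Tz}. To prove existence, one has to show that an approximation scheme does not create new oscillations.

In dimension $d\ge2$ this was done by {\sc Rybka} \cite{Rybka} for globally Lipschitz $DW$. {\sc Friesecke \& Dolzmann} \cite{FD} then treated energies of standard $q$-growth under the \emph{Andrews--Ball condition}, which asks $DW$ to be monotone outside a ball. This condition forces $W$ to be semiconvex, that is,
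\begin{equation}\label{eq:AB}
(DW(F)-DW(A))\cdot(F-A)\ge -L|F-A|^2\quad\text{for all }F,\,A.
\end{equation}
Property \eqref{eq:AB} also underlies the later results of {\sc Emmrich \& \v Si\v ska} \cite{ES} and of {\sc Koumatos, Lattanzio, Spirito, \& Tzavaras} \cite{KLST}. The theories for more general viscous stresses in \cite{Demoulini,FN,Tvedt} assume global Lipschitz bounds.

As far as we know, the existence of large-data weak solutions of \eqref{eq:KV} without \eqref{eq:AB} has remained open for $d\geq 2$. The restriction is a serious one. It excludes polyconvex energies as simple as
\begin{equation}\label{eq:example}
W(F)=|F|^3+(\det F-1)^2,\qquad F\in\R^{2\times2}.
\end{equation}

The purpose of this paper is to remove \eqref{eq:AB}. We obtain solutions from minimizers of the \emph{Weighted Inertia-Dissipation-Energy} (WIDE) functionals
\[
u\mapsto\int_0^{1/\ep}\!\!\int_\Omega \e^{-t/\ep}\Big(\frac{\ep^2\rho}{2}|u_{tt}|^2+\frac\ep2\,\CC\nabla u_t\cdot\nabla u_t+W^\ep(\nabla u)\Big)\d x\d t ,
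\]
where $W^\ep$ agrees with $W$ on balls that exhaust the space of matrices as $\ep\to0$. Although $W^\ep$ is not convex, these functionals are. Their Euler--Lagrange equation is the elliptic-in-time regularization
\begin{equation}\label{eq:ELintro}
(1-\ep\partial_t)^2\rho u_{tt}-\dive\big((1-\ep\partial_t)\CC\nabla u_t+DW^\ep(\nabla u)\big)=0,
\end{equation}
and \eqref{eq:KV} is recovered in the \emph{causal limit} $\ep\to0$.

This method goes back to a conjecture of {\sc De Giorgi} \cite{DG} on semilinear waves, proved in \cite{ST1,St}. Linear damping was added in \cite{LS,ST2}. Our WIDE setting follows the work of {\sc Akagi, B\"ogelein, Marveggio, \& Stefanelli} \cite{ABMS} on nonlinear damping. There, a nonlinearity for which no compactness is available is identified in the causal limit by means of a time-weighted limsup inequality.

In \eqref{eq:KV} the nonlinearity is not monotone, and a limsup inequality over the whole of $\Omega$ gives no information. We work instead on balls shrinking to a typical point $x_0$. On such balls inertia scales out, and the limit strain is close to the single curve $A(t)=\nabla u(t,x_0)$. Because of viscosity this curve is \emph{bounded in time}, even if $\nabla u$ is unbounded. Hence \eqref{eq:AB} is only needed for bounded $A$, with a constant that may depend on $x_0$.

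This leads to our first result. {\bf Theorem \ref{thm:main}} shows that the WIDE minimizers converge to a global weak solution whenever \eqref{eq:AB} holds locally in $A$. For superquadratic energies in dimensions $2$ and $3$, no upper bound on $W$ is required. The limit $\rho\to0$ can be taken at the same time, which solves the quasistatic problem as well.

The second result concerns energies with no monotonicity at all. {\bf Theorem \ref{thm:crit}} gives global weak solutions for $\rho>0$ if $|DW|\le C(1+W)^{1-1/m}$ and $H^1$ embeds into $L^m$. This allows any finite $m$ in the plane and $m\le 6$ in space, including the critical exponent.

Several tools come from earlier work. Testing with differences of deformations is the key step of \cite{FD}. Localization at Lebesgue points is the blow-up method of \cite{FM}. Cut-off functions that vary only across well-chosen spheres appear in \cite{BS,BC}, and Theorem \ref{thm:crit} uses a local form of the relative energy method \cite{Dafermos}. The convexifying effect of the exponential weight is known from the parabolic theory \cite{AS,MS}. Our energy estimate combines the time reparametrizations of \cite{ST1} with the decreasing time weight of \cite{ABMS}.

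The paper is organized as follows. Section \ref{sec:results} contains the assumptions, the main results, and examples. Section \ref{sec:prelim} collects four lemmas. The WIDE minimizers are constructed and estimated in Section \ref{sec:EL}. The causal limit is the subject of Section \ref{sec:causal}, and Section \ref{sec:crit} treats energies of critical growth.

\section{Assumptions and main results}\label{sec:results}

Let $d\ge2$, $N\ge1$, and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. We write $\M=\R^{N\times d}$ and $Q_T=(0,T)\times\Omega$, and we omit the target $\R^N$ or $\M$ in function spaces. A dot is the Euclidean scalar product and a prime is the time derivative. The symbol $\|\cdot\|$ is the $L^2$ norm on the spatial domain at hand.

The following three assumptions are always in force. The viscosity tensor $\CC:\M\to\M$ is linear and symmetric, and for some $\nu>0$
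\begin{equation}\label{hyp:C}
\CC(a\otimes\xi)\cdot(a\otimes\xi)\ge\nu|a|^2|\xi|^2\quad\forall a\in\R^N,\ \xi\in\R^d .
\end{equation}
By Plancherel's theorem, $\int\CC\nabla h\cdot\nabla h\d x\ge\nu\|\nabla h\|^2$ for all $h\in H^1_0$. Both $\Delta u'$ and the Lam\'e viscosity are included. The energy $W\in C^1(\M;[0,\infty))$ satisfies, for some $q\ge2$ and $c_0,C_0>0$,
\begin{equation}\label{hyp:W}
DW\ \text{is locally Lipschitz},\qquad W(F)\ge c_0|F|^q-C_0\quad\forall F\in\M.
\end{equation}
The data satisfy, for some $g\in W^{1,\infty}(\Omega)$,
\begin{equation}\label{hyp:data}
u_0-g\in H^1_0(\Omega),\qquad W(\nabla u_0)\in L^1(\Omega),\qquad u_1\in L^2(\Omega).
\end{equation}

Given $\rho\ge0$, we consider \eqref{eq:KV} with $u=g$ on $\partial\Omega$, $u(0)=u_0$, and $\rho u'(0)=\rho u_1$. We call $u$ a \emph{global weak solution} if $u-g\in H^1(0,T;H^1_0(\Omega))$ and $DW(\nabla u)\in L^1(Q_T)$ for all $T>0$, if $u(0)=u_0$, and if the following two relations hold. First,
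\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\Big(-\rho u'\cdot\psi'+\big(\CC\nabla u'+DW(\nabla u)\big)\cdot\nabla\psi\Big)\d x\d t=\rho\int_\Omega u_1\cdot\psi(0)\d x
\end{equation}
for all $\psi\in C_c^\infty([0,\infty)\times\Omega)$. Secondly, for almost every $t>0$,
\begin{equation}\label{eq:EI}
\frac\rho2\|u'(t)\|^2+\int_\Omega W(\nabla u(t))\d x+\int_0^t\!\!\int_\Omega\CC\nabla u'\cdot\nabla u'\d x\d s\le\frac\rho2\|u_1\|^2+\int_\Omega W(\nabla u_0)\d x .
\end{equation}

In Theorem \ref{thm:main} we replace \eqref{eq:AB} by the following assumption: for every $a>0$ there is $L_a\ge 0$ such that
\begin{equation}\label{hyp:loc}
(DW(F)-DW(A))\cdot(F-A)\ge-L_a|F-A|^2\quad\forall F\in\M,\ |A|\le a .
\end{equation}
By Lemma \ref{lem:trunc} below, this is equivalent to asking that for every $M>0$ there be $C_M>0$ with
\begin{equation}\label{hyp:out}
M|DW(F)|\le DW(F)\cdot F+C_M(1+|F|^2)\quad\forall F\in\M .
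\end{equation}
In this form the assumption involves no second derivatives. It only asks that large stresses point outwards. We also require \emph{one} of the conditions
\begin{gather}
q>\max\{2,\,2d-4\},\label{hyp:i}\\
|DW(F)|\le C(1+|F|^{q-1})\quad\forall F\in\M.\label{hyp:ii}
\end{gather}
For $d\in\{2,3\}$, condition \eqref{hyp:i} just says $q>2$.

We now define the functionals. Fix a smooth, concave, nondecreasing $\beta:[0,\infty)\to[0,\infty)$ such that $\beta(s)=s$ on $[0,1]$ and $\beta$ is constant on $[2,\infty)$. For $k\in\mathbb N$ set
\begin{equation}\label{eq:Wk}
W_k(F)=k\beta\big(W(F)/k\big)+\big(|F|-k^{1/q}\big)_+^q .
\end{equation}
The second summand is convex. The first is constant outside a ball, so its gradient is bounded by some $\Lambda_k$ and is $\Lambda_k$-Lipschitz. For small $\ep>0$ choose $k(\ep)\in\mathbb N$ and $u_1^\ep\in C_c^\infty(\Omega)$ such that, as $\ep\to0$,
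\begin{equation}\label{eq:choice}
k(\ep)\to\infty,\qquad u_1^\ep\to u_1\ \text{in }L^2(\Omega),\qquad \Lambda_{k(\ep)}+\|\nabla u_1^\ep\|_{L^\infty}\le\ep^{-1/4}.
\end{equation}
Let $W^\ep=W_{k(\ep)}$ and $T_\ep=1/\ep$. For $\rho>0$, the WIDE functional is
\begin{equation}\label{eq:WIDE}
I_{\rho\ep}(u)=\int_0^{T_\ep}\!\!\int_\Omega\e^{-t/\ep}\Big(\frac{\ep^2\rho}{2}|u''|^2+\frac\ep2\,\CC\nabla u'\cdot\nabla u'+W^\ep(\nabla u)\Big)\d x\d t .
\end{equation}
It is defined on
\[
K_\ep=\{u:\ u-g\in X_\ep,\ u(0)=u_0,\ u'(0)=u_1^\ep\},
\]
where $X_\ep$ is the space of all $h\in H^2(0,T_\ep;L^2(\Omega))\cap H^1(0,T_\ep;H^1_0(\Omega))$ with $\nabla h\in L^q(Q_{T_\ep})$.

\begin{theorem}[Convergence of WIDE minimizers]\label{thm:main}
Assume \eqref{hyp:C}--\eqref{hyp:data}, \eqref{hyp:loc}, and either \eqref{hyp:i} or \eqref{hyp:ii}. Then:
\begin{itemize}
\item[i)] For all small $\ep>0$ and all $\rho>0$, the functional $I_{\rho\ep}$ is strictly convex on $K_\ep$ and has a unique minimizer $u_{\rho\ep}$.
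\item[ii)] The minimizer solves \eqref{eq:ELintro} in the sense of distributions on $Q_{T_\ep}$.
\item[iii)] Let $\ep_n\to0$ and $0<\rho_n\to\rho_0\in[0,\infty)$. Along a subsequence, $u_n=u_{\rho_n\ep_n}$ satisfies
\[
u_n\to u\ \text{weakly in }H^1(0,T;H^1(\Omega)),\qquad\nabla u_n\to\nabla u\ \text{strongly in }L^s(Q_T)
\]
for all $T>0$ and $1\le s<q$, where $u$ is a global weak solution with $\rho=\rho_0$.
\end{itemize}
\end{theorem}

Parts i) and ii) are proved in Section \ref{sec:EL}, and part iii) in Section \ref{sec:causal}.

In the second theorem, \eqref{hyp:loc} is dropped. We assume instead that
\begin{equation}\label{hyp:crit}
|DW(F)|\le C(1+W(F))^{1-1/m}\quad\forall F\in\M,\qquad 2\le m<\infty,\quad (d-2)m\le 2d .
\end{equation}
Note that for $q=2$ the gradient $DW_k$ is globally Lipschitz. Theorem \ref{thm:main} therefore applies to each energy $W_k$.

\begin{theorem}[Critical growth]\label{thm:crit}
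Let $\rho>0$, and assume \eqref{hyp:C}--\eqref{hyp:data} with $q=2$ and \eqref{hyp:crit}. Let $u_k$ be a global weak solution for the energy $W_k$. Along a subsequence,
\[
u_k\to u\ \text{weakly in }H^1(0,T;H^1(\Omega)),\qquad\nabla u_k'\to\nabla u'\ \text{strongly in }L^s(Q_T)
\]
for all $T>0$ and $1\le s<2$, where $u$ is a global weak solution for the energy $W$.
\end{theorem}

The proof is given in Section \ref{sec:crit}.

\begin{remark}[Examples]\label{rem:ex}
(a) For $N=d$ and $\kappa,\kappa_1,\kappa_2>0$, consider the polyconvex energies
\begin{align*}
W(F)&=|F|^a+\kappa(\det F-1)^2, && d=2,\quad a>2,\\
W(F)&=|F|^a+\kappa_1|\cof F|^b+\kappa_2(\det F-1)^2, && d=3,\quad a>b>2 .
\end{align*}
By homogeneity of the minors, $DW(F)\cdot F\ge cW(F)-C$. Moreover $|DW|\le C(1+W)^\vartheta$ with $\vartheta<1$. One can take $\vartheta=\max\{1-\frac1a,\frac12+\frac1a\}$ for $d=2$, and $\vartheta=\max\{1-\frac1a,1-\frac1b+\frac1a,\frac12+\frac1b\}$ for $d=3$. Hence \eqref{hyp:out} holds and Theorem \ref{thm:main} applies.

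If $a<2d$, these energies violate \eqref{eq:AB}. Indeed, their second derivative at $\lambda\,\mathrm{Id}$ in the direction $\diag(1,-1)$, respectively $\diag(1,-1,0)$, tends to $-\infty$ as $\lambda\to\infty$. This includes \eqref{eq:example}.

(b) Let $P\ge0$ be a nonconstant polynomial whose leading homogeneous part is positive away from $0$. Then $DP(F)\cdot F\ge c|F||DP(F)|$ for large $|F|$. Theorem \ref{thm:main} thus applies, in every dimension, to $W=P$ and to $W=\e^P$. Examples are the anisotropic Saint Venant--Kirchhoff energies and their exponentials.

(c) For $d=3$, Theorem \ref{thm:crit} applies to every nonnegative $W\in C^2$ with $W\ge c|F|^m-C$ and $|DW|\le C(1+|F|^{m-1})$, where $2\le m\le6$. For $d=2$, every finite $m\ge 2$ is allowed. The energy $|F|^4\big(2+\sin(10\log(1+|F|^2))\big)$ is of this type and violates \eqref{hyp:loc}.
\end{remark}

\begin{remark}[Scope]
We make no claim of uniqueness. As in \cite{FD,KLST}, the energy is finite everywhere, so the constraint $\det\nabla u>0$ is not enforced, and the viscous stress is not frame-indifferent. Energies that violate both \eqref{hyp:loc} and \eqref{hyp:crit} are not covered, nor is the endpoint $a=2$ in Remark \ref{rem:ex}(a).
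\end{remark}

\section{Preliminary materials}\label{sec:prelim}

We begin with the properties of the energies \eqref{eq:Wk}.

\begin{lemma}[Truncated energies]\label{lem:trunc}
The following statements hold with constants independent of $k$.
\begin{itemize}
\item[a)] $W_k\ge0$ and $W_k(F)\ge c|F|^q-C$. On each bounded set, $W_k=W$ for large $k$. Moreover, $W_k(\nabla u_0)\to W(\nabla u_0)$ in $L^1(\Omega)$.
\item[b)] Conditions \eqref{hyp:loc} and \eqref{hyp:out} are equivalent. If they hold, then $W_k$ satisfies \eqref{hyp:out}. For each $a$, it also satisfies \eqref{hyp:loc} once $k$ is large.
\item[c)] If $W$ satisfies \eqref{hyp:ii}, so does $W_k$. If $q=2$, the same is true of \eqref{hyp:crit}.
\end{itemize}
\end{lemma}

\begin{proof}
We use $\min\{s,1\}\le\beta(s)\le s$ and $0\le\dot\beta\le1$, where $\dot\beta$ is the derivative of $\beta$. Let $\Gamma_k$ be the second summand in \eqref{eq:Wk}.

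a) If $W(F)\le k$, then $W_k(F)\ge W(F)$. Otherwise $W_k(F)\ge k+\Gamma_k(F)\ge2^{1-q}|F|^q$. The second claim is clear, and the third follows from $W_k\le W+|\cdot|^q$ by dominated convergence.

b) If \eqref{hyp:loc} holds and $DW(F)\ne0$, the choice $A=M\,DW(F)/|DW(F)|$ gives \eqref{hyp:out}. Conversely, assume \eqref{hyp:out} and let $|A|\le a$. For $|F|\le a+1$, inequality \eqref{hyp:loc} follows from the local Lipschitz continuity of $DW$. For $|F|>a+1$ we have $|F-A|\ge1$, and the left-hand side of \eqref{hyp:loc} is at least
\[
DW(F)\cdot F-a|DW(F)|-|DW(A)||F-A|\ge-C_a(1+|F|^2)-C|F-A|\ge-L_a|F-A|^2 .
\]

Next, multiplying \eqref{hyp:out} by $\dot\beta(W/k)$ shows that $k\beta(W/k)$ satisfies \eqref{hyp:out}. Since $D\Gamma_k(F)\cdot F=|D\Gamma_k(F)||F|$, we also have $M|D\Gamma_k(F)|\le D\Gamma_k(F)\cdot F+qM^q$. Summing gives \eqref{hyp:out} for $W_k$. The argument above then gives \eqref{hyp:loc}, as soon as $W_k=W$ on $\{|F|\le a+1\}$.

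c) The claim on \eqref{hyp:ii} is immediate. For \eqref{hyp:crit}, note that $\dot\beta(W/k)=0$ unless $W\le2k$, in which case $W\le2W_k$. In addition, $|D\Gamma_k|=2\Gamma_k^{1/2}$ and $1/2\le1-1/m$.
\end{proof}

Let $B$ be the unit ball of $\R^d$ and $B_{1/2}$ the concentric ball of radius $1/2$. If $\zeta:\overline B\to[0,1]$ is Lipschitz and vanishes on $\partial B$, then applying the coercivity of $\CC$ to $\zeta h$ gives
\begin{equation}\label{eq:garding}
\nu\int_B\zeta^2|\nabla h|^2\d z\le\int_B\zeta^2\,\CC\nabla h\cdot\nabla h\d z+C\|h\|\,\|h\|_{H^1}\qquad\forall h\in H^1(B).
\end{equation}
Here $C$ depends only on $\CC$ and $\|\nabla\zeta\|_{L^\infty}$. We call such a $\zeta$ a \emph{cut-off} if $\zeta=1$ on $B_{1/2}$ and $|\nabla\zeta|\le4$.

The next lemma plays a role similar to that of the weighted limsup tool of \cite{ABMS}.

\begin{lemma}[Local limsup tool]\label{lem:tool}
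Let $(w_j)$ be bounded in $H^1(0,T;H^1(B))$, with $w_j\to0$ in $L^2((0,T)\times B)$ and $\nabla w_j(0)\to0$ in $L^2(B)$. Let $\zeta_j$ be cut-offs. Let $Z_j$ be matrix fields such that $Z_j\cdot\nabla w_j$ is integrable and $Z_j\cdot\nabla w_j\ge-L|\nabla w_j|^2$, for a fixed $L\geq 0$. Assume that
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\int_0^T\!\!\int_B\theta\,\zeta_j^2\,(\CC\nabla w_j'+Z_j)\cdot\nabla w_j\d z\d t\le0
\end{equation}
for every nonnegative $\theta\in C_c^\infty(0,T)$. Then $\nabla w_j\to0$ in $L^2((0,T)\times B_{1/2})$.
\end{lemma}

\begin{proof}
The functions $y_j(t)=\int_B\zeta_j^2\,\CC\nabla w_j\cdot\nabla w_j\d z$ are bounded in $H^1(0,T)$. Any subsequence thus has a further subsequence converging uniformly to some $y\in H^1(0,T)$, and $y(0)=0$. By interpolation, $\sup_t\|w_j(t)\|\to0$. Hence \eqref{eq:garding} gives
\begin{equation}\label{eq:ybound}
\nu\|\zeta_j\nabla w_j(t)\|^2\le y_j(t)+o(1)\quad\text{uniformly in }t,
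\end{equation}
and in particular $y\ge0$. Since $\CC$ is symmetric, \eqref{eq:limsup} and \eqref{eq:ybound} imply $y'\le(2L/\nu)y$ in the sense of distributions. Therefore $y=0$, and \eqref{eq:ybound} gives the claim.
\end{proof}

Without an upper bound on $W$, the stresses are only bounded in $L^1$. This will suffice thanks to the following choice of cut-offs, in the spirit of \cite{BS,BC}.

\begin{lemma}[Choice of the cut-offs]\label{lem:cut}
Assume \eqref{hyp:i}. Let $(w_j)$ be bounded in $H^1(0,T;H^1(B))$, let $(\nabla w_j)$ be bounded in $L^q((0,T)\times B)$, and let $w_j\to0$ in $L^2((0,T)\times B)$. Then there are cut-offs $\zeta_j$ such that $|w_j||\nabla\zeta_j|\to0$ in $L^\infty((0,T)\times B)$.
\end{lemma}

\begin{proof}
Let $p=1+q/2$, so that $d-1<p\le q$. For almost every $z\in B$,
\[
\sup_t|\nabla w_j(t,z)|^p\le\frac1T\int_0^T|\nabla w_j|^p\d t+p\int_0^T|\nabla w_j|^{q/2}|\nabla w_j'|\d t .
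\]
The right-hand side is bounded in $L^1(B)$. Set $w_j^*(z)=\sup_t|w_j(t,z)|$. In the same way,
\[
(w_j^*)^2\le\frac1T\int_0^T|w_j|^2\d t+2\int_0^T|w_j||w_j'|\d t,
\]
so that $w_j^*\to0$ in $L^2(B)$. The supremum may be taken over rational times, whence $|\nabla w_j^*|\le\sup_t|\nabla w_j|$. Thus $(w_j^*)$ is bounded in $W^{1,p}(B)$.

On the spheres $S_r=\{|z|=r\}$, the space $W^{1,p}(S_r)$ embeds compactly into $C(S_r)$. For every $\delta>0$ and almost every $r\in(1/2,1)$, we therefore have
\[
\|w_j^*\|_{L^\infty(S_r)}\le\delta\|\nabla w_j^*\|_{L^p(S_r)}+C_\delta\|w_j^*\|_{L^1(S_r)} .
\]
It follows that $\omega_j:=\int_{1/2}^1\|w_j^*\|_{L^\infty(S_r)}\d r\to0$. By Chebyshev's inequality, the set
\[
E_j=\{r\in(1/2,1):\ \|w_j^*\|_{L^\infty(S_r)}\le4\omega_j\}
\]
has measure at least $1/4$. Then $\zeta_j(z)=|E_j\cap(|z|,1)|/|E_j|$ is a cut-off, and $\nabla\zeta_j=0$ almost everywhere on $\{|z|\notin E_j\}$. Hence $|w_j||\nabla\zeta_j|\le16\,\omega_j$ almost everywhere.
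\end{proof}

\begin{lemma}[Singular defects]\label{lem:sing}
Let $(f_n)$ be bounded in $L^2(Q_T)$. Assume that the functions $\int_0^T|f_n|^2\d t$ converge weakly$^*$ in $\Omega$ to a measure $\mu$ whose density with respect to Lebesgue measure vanishes almost everywhere. Then $f_n\to0$ in $L^1(Q_T)$.
\end{lemma}

\begin{proof}
The measure $\mu$ is singular. Given $\delta>0$, take a compact $E\subset\Omega$ with $\mu(E)=0$ and $|\Omega\setminus E|<\delta$. Then $f_n\to0$ in $L^2((0,T)\times E)$. On the remaining set, the $L^1$ norm of $f_n$ is at most $C\sqrt\delta$.
\end{proof}

\section{Existence of solutions to the Euler--Lagrange problem}\label{sec:EL}

We prove Theorem \ref{thm:main}.i in Subsection \ref{sub:min} and Theorem \ref{thm:main}.ii in Subsection \ref{sub:EL}. The uniform estimates are derived in Subsection \ref{sub:est}.

\subsection{Minimization of the WIDE functional}\label{sub:min}
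The set $K_\ep$ contains $u_0+tu_1^\ep$ and is a translate of a closed subspace of the reflexive space $X_\ep$. The functional $I_{\rho\ep}$ is continuous on $K_\ep$, and it is coercive by \eqref{hyp:C} and Lemma \ref{lem:trunc}.a.

Let $\Lambda=\Lambda_{k(\ep)}$, so that $W^\ep+\frac\Lambda2|\cdot|^2$ is convex. If $h$ is the difference of two elements of $K_\ep$, then $h(0)=0$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int_0^{T_\ep}\e^{-t/\ep}\|\nabla h\|^2\d t\le4\ep^2\int_0^{T_\ep}\e^{-t/\ep}\|\nabla h'\|^2\d t .
\]
Consequently,
\[
\int_0^{T_\ep}\!\!\int_\Omega\e^{-t/\ep}\big(\ep\,\CC\nabla h'\cdot\nabla h'-\Lambda|\nabla h|^2\big)\d x\d t\ge\ep(\nu-4\ep\Lambda)\int_0^{T_\ep}\e^{-t/\ep}\|\nabla h'\|^2\d t .
\]
By \eqref{eq:choice}, $4\ep\Lambda<\nu$ for small $\ep$. Then $I_{\rho\ep}$ is strictly convex, and the Direct Method yields a unique minimizer.

\subsection{Euler--Lagrange equation}\label{sub:EL}
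In the rest of this section, we write $u=u_{\rho\ep}$ and $\sigma=DW^\ep(\nabla u)$. For fixed $\ep$ we have $|DW^\ep(F)|\le C_\ep(1+|F|^{q-1})$, so $I_{\rho\ep}$ has directional derivatives along $X_\ep$. Let $\psi\in X_\ep$ vanish near $t=0$. The variation in the direction $\e^{t/\ep}\psi$ gives
\begin{equation}\label{eq:EL}
\int_0^{T_\ep}\!\!\int_\Omega\Big(\rho u''\cdot(\psi+2\ep\psi'+\ep^2\psi'')+\CC\nabla u'\cdot\nabla(\psi+\ep\psi')+\sigma\cdot\nabla\psi\Big)\d x\d t=0 .
\end{equation}
This is the weak form of \eqref{eq:ELintro}.

\subsection{A priori estimates}\label{sub:est}
All limits in this subsection are taken as $(\rho,\ep)\to(\rho_0,0)$, and the constants do not depend on $\rho$ or $\ep$. Define the nonnegative functions of time
\begin{gather*}
\cK=\frac\rho2\|u'\|^2,\qquad\cD=\int_\Omega\CC\nabla u'\cdot\nabla u'\d x,\qquad\cW=\int_\Omega W^\ep(\nabla u)\d x,\\
\cL=\frac{\ep^2\rho}2\|u''\|^2+\frac\ep2\cD+\cW .
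\end{gather*}
Set $\cW_0=\int_\Omega W(\nabla u_0)\d x$. For a smooth function $\phi$ of time, let
\[
\phi_1=\phi+\ep\phi',\qquad\phi_2=\phi+2\ep\phi'+\ep^2\phi''.
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$, and put $\chi_\ep(t)=\chi(t/\ep)$. If $\phi=\chi_\ep\theta$ with a fixed smooth $\theta$, then $\phi_1$, $\phi_2$, and $\ep\phi'$ are uniformly bounded on $[0,\ep]$.

\subsubsection*{Initial layer}
We compare $u$ with $u_0+tu_1^\ep$. By \eqref{eq:choice}, the value of $\cL$ for this competitor at time $t=\ep r$ is at most
\[
\cW_0+C\ep^{1/2}(1+r)+\int_\Omega\big(|\nabla u_0|+\ep^{3/4}r-k(\ep)^{1/q}\big)_+^q\d x .
\]
Minimality and dominated convergence yield
\begin{equation}\label{eq:level}
\int_0^{T_\ep/\ep}\e^{-r}\cL(\ep r)\d r=\frac1\ep I_{\rho\ep}(u)\le\cW_0+o(1).
\end{equation}
In particular, $\int_0^{\ep r}\cD\d t\le C\e^r$. Hence $\nabla u(\ep r)\to\nabla u_0$ in $L^2(\Omega)$ for each $r>0$.

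By Fatou's lemma and Lemma \ref{lem:trunc}.a, $\liminf\cW(\ep r)\ge\cW_0$. Therefore the integral of $\e^{-r}(\cW_0-\cW(\ep r))_+$ tends to $0$. By \eqref{eq:level}, so do the integrals of $\e^{-r}(\cW(\ep r)-\cW_0)_+$ and $\e^{-r}(\cL-\cW)(\ep r)$. Restricting to $r\le1$, we find
\begin{equation}\label{eq:layer}
\int_0^\ep\big(\ep\rho\|u''\|^2+\cD\big)\d t+\frac1\ep\int_0^\ep|\cL-\cW_0|\d t\to0 .
\end{equation}
The Cauchy--Schwarz inequality and $u'(0)=u_1^\ep$ then give
\begin{equation}\label{eq:layer2}
\sqrt\rho\int_0^\ep\|u''\|\d t\to0,\qquad\int_0^\ep|\cK'|\d t\to0,\qquad\sqrt\rho\,u'(\ep)\to\sqrt{\rho_0}\,u_1\ \text{ in }L^2(\Omega).
\end{equation}

\subsubsection*{Energy estimate}
Let $\phi\in C^\infty([0,\infty))$ be nonnegative and vanish near $0$. For small $s>0$, the map $\tau_s(t)=t-s\,\e^{t/\ep}\phi(t)$ is increasing on $[0,T_\ep+1]$ and sends $[0,T_\ep]$ into itself. Hence $u\circ\tau_s\in K_\ep$.

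We change variables to $r=\tau_s(t)$ in $I_{\rho\ep}(u\circ\tau_s)$. Uniformly on $[0,T_\ep]$,
\begin{gather*}
\e^{-t/\ep}\d t=\big(\e^{-r/\ep}+s\phi'(r)+O(s^2)\big)\d r,\\
\tau_s'(t)=1-s\ep^{-1}\e^{r/\ep}\phi_1(r)+O(s^2),\qquad\tau_s''(t)=-s\ep^{-2}\e^{r/\ep}\phi_2(r)+O(s^2).
\end{gather*}
The integrand in $r$ is nonnegative, so enlarging $[0,\tau_s(T_\ep)]$ to $[0,T_\ep]$ can only increase the integral. Using $I_{\rho\ep}(u)\le I_{\rho\ep}(u\circ\tau_s)$, dividing by $s$, and letting $s\to0$, we obtain
\begin{equation}\label{eq:inner}
\int_0^{T_\ep}\Big(-\phi'\cL+\phi_1\big(2\ep\rho\|u''\|^2+\cD\big)+\phi_2\cK'\Big)\d t\le0 .
\end{equation}

Take $\phi=\chi_\ep\theta$, where either $\theta(t)=\e^{-t}$ or $0\le\theta\in C_c^\infty([0,\infty))$. By \eqref{eq:layer}--\eqref{eq:layer2}, the contribution of $[0,\ep]$ to \eqref{eq:inner} tends to $-\theta(0)\cW_0$. On $[\ep,T_\ep]$ we integrate the last term by parts. For small $\ep$ we have $\theta_2(T_\ep)\ge0$, and so
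\begin{equation}\label{eq:energy}
\int_\ep^{T_\ep}\Big(-\theta'\cL-\theta_2'\cK+\theta_1\big(2\ep\rho\|u''\|^2+\cD\big)\Big)\d t\le\theta(0)\Big(\frac{\rho_0}2\|u_1\|^2+\cW_0\Big)+o(1).
\end{equation}
For $\theta(t)=\e^{-t}$ one has $\theta_1=(1-\ep)\theta$ and $-\theta_2'=(1-\ep)^2\theta$, so every term on the left is nonnegative. Together with \eqref{eq:layer} and the Poincar\'e inequality, this proves that for every $T>0$ and small $\ep$
\begin{equation}\label{eq:bounds}
\|u\|_{H^1(0,T;H^1(\Omega))}+\|\nabla u\|_{L^q(Q_T)}+\sqrt{\ep\rho}\,\|u''\|_{L^2(Q_T)}\le C_T .
\end{equation}

\subsubsection*{Stress estimate}
Let $\theta\in C_c^\infty([0,\infty);[0,1])$ equal $1$ on $[0,T]$, and let $\phi=\chi_\ep\theta$. We test \eqref{eq:EL} with $\psi=\phi\,(u-g)$. Here
\[
\psi+\ep\psi'=\phi_1(u-g)+\ep\phi u',\qquad\psi+2\ep\psi'+\ep^2\psi''=\phi_2(u-g)+2\ep\phi_1u'+\ep^2\phi u'' .
\]
The integral of $\rho\phi_2u''\cdot(u-g)$ is bounded. On $[0,\ep]$ this follows from \eqref{eq:layer2}. For $t\ge\ep$ it follows by integrating by parts in time and using \eqref{eq:layer2} and \eqref{eq:bounds}. The other inertial and viscous terms are bounded by \eqref{eq:bounds}. Thus
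\[
\int_0^{T_\ep}\!\!\int_\Omega\phi\,\sigma\cdot(\nabla u-\nabla g)\d x\d t\le C_T .
\]
By \eqref{hyp:out} for $W^\ep$ with $M=\|\nabla g\|_{L^\infty}+1$, we have $\sigma\cdot(\nabla u-\nabla g)\ge|\sigma|-C(1+|\nabla u|^2)$. This bounds the integral of $\phi|\sigma|$, and then that of $\phi\,\sigma\cdot\nabla u$. Since $\sigma\cdot\nabla u\ge-C(1+|\nabla u|^2)$, we conclude that
\begin{equation}\label{eq:stress}
\int_{Q_T}\chi_\ep\big(|\sigma|+|\sigma\cdot\nabla u|\big)\d x\d t\le C_T .
\end{equation}

Moreover, the family $\chi_\ep\sigma$ is equi-integrable on $Q_T$. Under \eqref{hyp:ii}, it is bounded in $L^{q/(q-1)}(Q_T)$. Under \eqref{hyp:i}, for all measurable $E\subset Q_T$ and all $M>0$, \eqref{hyp:out} and \eqref{eq:stress} give
\[
\int_E\chi_\ep|\sigma|\d x\d t\le\frac{C_T}M+\frac{C_M}M\int_E(1+|\nabla u|^2)\d x\d t .
\]
The functions $|\nabla u|^2$ are equi-integrable because $q>2$.

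\section{The causal limit}\label{sec:causal}

This section proves Theorem \ref{thm:main}.iii. Let $u_n=u_{\rho_n\ep_n}$ and $\sigma_n=DW^{\ep_n}(\nabla u_n)$. By \eqref{eq:bounds} and a diagonal argument, a subsequence satisfies, for all $T>0$,
\begin{equation}\label{eq:conv}
u_n\to u\quad\text{weakly in }H^1(0,T;H^1(\Omega))\text{ and strongly in }L^2(Q_T).
\end{equation}
The limit has $u(0)=u_0$ and $u-g\in H^1(0,T;H^1_0(\Omega))$. The main task is to show that
\begin{equation}\label{eq:strong}
\nabla u_n\to\nabla u\quad\text{in }L^1(Q_T).
\end{equation}
It suffices to prove this for a fixed $T$ and along a further subsequence of any given subsequence.

\subsection{Blow-up at a typical point}
By \eqref{eq:bounds} and \eqref{eq:stress}, the functions
\[
h_n=\int_0^T\big(|u_n'|^2+|\nabla u_n'|^2+|\nabla u_n|^q+\chi_{\ep_n}|\sigma_n|\big)\d t,\qquad e_n=\int_0^T|\nabla u_n-\nabla u|^2\d t
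\]
are bounded in $L^1(\Omega)$. We may assume that they converge weakly$^*$ to finite measures $\lambda$ and $\mu$, respectively. We regard $\nabla u$ as an element of $L^2(\Omega;H^1(0,T))$.

Almost every $x_0\in\Omega$ has the following two properties. The densities of $\lambda$ and $\mu$ at $x_0$ exist and are finite. In addition, with $A=\nabla u(\cdot,x_0)\in H^1(0,T)$,
\begin{equation}\label{eq:leb}
\lim_{r\to0}\frac1{r^d}\int_{B_r(x_0)}\|\nabla u(\cdot,x)-A\|^2_{H^1(0,T)}\d x=0 .
\end{equation}
Fix such a point. By Lemma \ref{lem:sing}, \eqref{eq:strong} follows once we show that the density of $\mu$ at $x_0$ is zero. From now on, constants may depend on $x_0$.

Choose radii $r_j\to0$ and smooth curves $A_j\to A$ in $H^1(0,T)$. Let $a=1+\sup_j\|A_j\|_{L^\infty}<\infty$. Write $B^j$ and $\frac12B^j$ for the open balls around $x_0$ with radii $r_j$ and $r_j/2$. We then choose $n_j\to\infty$ so fast that
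\begin{gather}
\frac1{|B^j|}\int_{B^j}h_{n_j}\d x\le C,\qquad\frac1{|\frac12B^j|}\int_{\frac12B^j}e_{n_j}\d x\ge\frac{\mu(\frac12B^j)}{|\frac12B^j|}-\frac1j,\label{eq:sel1}\\
r_j^{-d-2}\|u_{n_j}-u\|^2_{L^2(Q_T)}+\ep_{n_j}\big(r_j^{-d}+\|A_j''\|^2_{L^\infty}\big)\le\frac1j .\label{eq:sel2}
\end{gather}
To lighten the notation, we write $\ep$, $\rho$, and $r$ for $\ep_{n_j}$, $\rho_{n_j}$, and $r_j$. For $z\in B$ set
\begin{gather*}
\hat u_j(t,z)=u_{n_j}(t,x_0+rz),\qquad\hat\sigma_j(t,z)=\sigma_{n_j}(t,x_0+rz),\\
w_j(t,z)=\frac1r\Big(\hat u_j(t,z)-\frac1{|B|}\int_B\hat u_j(t,y)\d y\Big)-A_j(t)z .
\end{gather*}
Then $w_j(t)$ has mean zero and $\nabla u_{n_j}(t,x_0+rz)=A_j(t)+\nabla w_j(t,z)$.

By \eqref{eq:sel1} and the Poincar\'e inequality, $(w_j)$ is bounded in $H^1(0,T;H^1(B))$ and in $L^q(0,T;W^{1,q}(B))$. By \eqref{eq:leb}, \eqref{eq:sel2}, and again the Poincar\'e inequality, $w_j\to0$ in $L^2((0,T)\times B)$. Since $u_n(0)=u(0)$, \eqref{eq:leb} also gives $\nabla w_j(0)\to0$ in $L^2(B)$.

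\subsection{Identification of the nonlinearity}
We claim that there are cut-offs $\zeta_j$ such that
\begin{equation}\label{eq:flux}
\int_0^T\!\!\int_B\chi_\ep|\hat\sigma_j|\,|w_j|\,|\nabla\zeta_j|\d z\d t\to0 .
\end{equation}
Under \eqref{hyp:i}, this follows from Lemma \ref{lem:cut}, since $\chi_\ep\hat\sigma_j$ is bounded in $L^1$ by \eqref{eq:sel1}. Under \eqref{hyp:ii}, any fixed cut-off works. Indeed, $\hat\sigma_j$ is then bounded in $L^{q/(q-1)}$, while $w_j\to0$ in $L^q((0,T)\times B)$ by the Aubin--Lions lemma \cite{Simon}.

Let $0\le\theta\in C_c^\infty(0,T)$ and $\Psi_j=\theta\zeta_j^2w_j$. The function $\psi(t,x)=r\Psi_j(t,(x-x_0)/r)$, extended by zero, is admissible in \eqref{eq:EL}. After division by $r^d$, we get
\begin{multline}\label{eq:resc}
\int_0^T\!\!\int_B\rho r\,\hat u_j''\cdot(\Psi_j+2\ep\Psi_j'+\ep^2\Psi_j'')\d z\d t\\
+\int_0^T\!\!\int_B\Big(\CC(A_j'+\nabla w_j')\cdot\nabla(\Psi_j+\ep\Psi_j')+\hat\sigma_j\cdot\nabla\Psi_j\Big)\d z\d t=0 .
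\end{multline}

The sequence $(\Psi_j)$ is bounded in $H^1(0,T;H^1_0(B))$. With norms taken in $L^2((0,T)\times B)$, estimates \eqref{eq:bounds} and \eqref{eq:sel1} give
\[
\|\hat u_j'\|_{L^2}\le C,\quad\sqrt{\ep\rho}\,\|\hat u_j''\|_{L^2}\le Cr^{-d/2},\quad\|\Psi_j''\|_{L^2}\le C\big(1+r^{-1}\|\hat u_j''\|_{L^2}+\|A_j''\|_{L^\infty}\big).
\]
We integrate the term $\hat u_j''\cdot\Psi_j$ by parts in time. The first line of \eqref{eq:resc} is then bounded in modulus by
\[
Cr+C\ep^{1/2}r^{1-d/2}\big(1+\ep\|A_j''\|_{L^\infty}\big)+C\ep r^{-d},
\]
which tends to $0$ by \eqref{eq:sel2}. The term containing $\ep\nabla\Psi_j'$ is $O(\ep)$.

The matrix $\CC A_j'+DW(A_j)$ does not depend on $z$, so it is orthogonal to $\nabla\Psi_j$ in $L^2(B)$. Setting $Z_j=\hat\sigma_j-DW(A_j)$, we thus obtain
\[
\int_0^T\!\!\int_B\theta\,(\CC\nabla w_j'+Z_j)\cdot\big(\zeta_j^2\nabla w_j+2\zeta_j\,w_j\otimes\nabla\zeta_j\big)\d z\d t\to0 .
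\]
The part containing $w_j\otimes\nabla\zeta_j$ tends to $0$. This follows from $w_j\to0$ in $L^2$ and from \eqref{eq:flux}, because $\chi_\ep=1$ on the support of $\theta$ for large $j$. We have proved \eqref{eq:limsup}.

For large $j$ we have $Z_j=DW^\ep(A_j+\nabla w_j)-DW^\ep(A_j)$ with $|A_j|\le a$. Lemma \ref{lem:trunc}.b gives $Z_j\cdot\nabla w_j\ge-L|\nabla w_j|^2$ with $L$ independent of $j$. Lemma \ref{lem:tool} now shows that $\nabla w_j\to0$ in $L^2((0,T)\times B_{1/2})$. Together with \eqref{eq:leb}, this implies that the mean of $e_{n_j}$ over $\frac12B^j$ tends to $0$. By \eqref{eq:sel1}, the density of $\mu$ at $x_0$ vanishes, and \eqref{eq:strong} is proved.

By \eqref{eq:bounds}, the convergence \eqref{eq:strong} holds in $L^s(Q_T)$ for all $s<q$. Lemma \ref{lem:trunc}.a shows that $\sigma_n\to DW(\nabla u)$ in measure. Equi-integrability and Vitali's theorem then give
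\begin{equation}\label{eq:sigma}
\chi_{\ep_n}\sigma_n\to DW(\nabla u)\quad\text{in }L^1(Q_T).
\end{equation}

\subsection{Limit equation and energy inequality}
Let $\psi\in C_c^\infty([0,\infty)\times\Omega)$, and test \eqref{eq:EL} with $\chi_{\ep_n}\psi$. The elastic term converges by \eqref{eq:sigma}. On $[0,\ep_n]$, the inertial and viscous terms tend to $0$ by \eqref{eq:layer}--\eqref{eq:layer2}. For $t\ge\ep_n$, the terms carrying a factor $\ep_n$ tend to $0$ by \eqref{eq:bounds}. The remaining inertial term is
\[
\int_{\ep_n}^\infty\!\!\int_\Omega\rho_nu_n''\cdot\psi\d x\d t=-\int_{\ep_n}^\infty\!\!\int_\Omega\rho_nu_n'\cdot\psi'\d x\d t-\int_\Omega\rho_nu_n'(\ep_n)\cdot\psi(\ep_n)\d x .
\]
Passing to the limit with \eqref{eq:layer2} and \eqref{eq:conv}, we obtain \eqref{eq:weak} with $\rho=\rho_0$.

Finally, take a nonincreasing $\theta\in C_c^\infty([0,\infty))$ in \eqref{eq:energy}. By \eqref{eq:bounds}, replacing $\theta_1$ and $\theta_2$ by $\theta$ produces an error $O(\ep_n)$. Weak lower semicontinuity applies to the terms with $\cK$ and $\cD$. Fatou's lemma and \eqref{eq:strong} apply to the term with $\cL\ge\cW$. This gives
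\begin{multline*}
\int_0^\infty\!\!\int_\Omega\Big(-\theta'\Big(\frac{\rho_0}2|u'|^2+W(\nabla u)\Big)+\theta\,\CC\nabla u'\cdot\nabla u'\Big)\d x\d t\\
\le\theta(0)\Big(\frac{\rho_0}2\|u_1\|^2+\cW_0\Big).
\end{multline*}
Letting $\theta$ approximate the indicator function of $[0,t]$ yields \eqref{eq:EI} at every Lebesgue point $t$. The proof of Theorem \ref{thm:main} is complete. \qed

\section{The case of critical growth}\label{sec:crit}

We now prove Theorem \ref{thm:crit}. We blow up as before, but test with the velocity instead of the deformation. Let $m^*=m/(m-1)\in(1,2]$.

\subsection{A priori estimates}
By \eqref{eq:EI} and Lemma \ref{lem:trunc}, the sequence $(u_k)$ is bounded in $H^1(0,T;H^1(\Omega))$, and $DW_k(\nabla u_k)$ is bounded in $L^\infty(0,T;L^{m^*}(\Omega))$. Since $\rho>0$, the equation bounds $u_k''$ in $L^2(0,T;W^{-1,m^*}(\Omega))$. By the Aubin--Lions lemma, a subsequence satisfies, for all $T>0$,
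\begin{equation}\label{eq:conv2}
u_k\to u\ \text{ weakly in }H^1(0,T;H^1(\Omega)),\qquad u_k'\to u'\ \text{ strongly in }L^2(Q_T).
\end{equation}
For fixed $k$, the map $DW_k$ is Lipschitz. Hence $u_k''\in L^2(0,T;H^{-1}(\Omega))$, $u_k'\in C([0,T];L^2(\Omega))$, and $u_k'(0)=u_1$.

Fix a rational $T>0$. Passing to a further subsequence, we may assume that $\int_0^t|\nabla u_k'-\nabla u'|^2\d s$ converges weakly$^*$ to a measure $\mu_t$, for every rational $t\in(0,T]$.

\subsection{Blow-up at a typical point}
Almost every $x_0\in\Omega$ has the following properties:
\begin{itemize}
\item \eqref{eq:leb} holds with $A=\nabla u(\cdot,x_0)$, and $A(0)=\nabla u_0(x_0)$;
\item $x_0$ is a Lebesgue point of $W(\nabla u_0)$ and an $L^2$-Lebesgue point of $u_1$;
\item for each rational $t\in(0,T]$, the measure $\mu_t$ has a finite density $\delta(t)$ at $x_0$, and $|\mu_t-\delta(t)\d x|(B_r(x_0))=o(r^d)$.
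\end{itemize}
Fix such a point. The function $\delta$ is nondecreasing, and we extend it monotonically to $(0,T]$. Our goal is to show that $\delta=0$ on $(0,T)$.

Let $\eta=\zeta^{2m}$ with a nonzero $\zeta\in C_c^\infty(B;[0,1])$. Then $\sqrt\eta\in C^1_c(B)$ and $|\nabla\eta|\le C\eta^{1/m^*}$. Choose smooth curves $A_j\to A$ in $H^1(0,T)$, and then radii $r_j\to0$ with $r_j\|A_j\|_{C^2}\to0$. Put
\[
w_j(t,z)=\frac1{r_j}\big(u_{k_j}(t,x_0+r_jz)-c_j(t)\big)-A_j(t)z,\qquad F_j=A_j+\nabla w_j ,
\]
where $c_j(t)$ is determined by $\int_B\eta\,w_j(t)\d z=0$.

We choose $k_j\to\infty$ fast enough. Then \eqref{eq:conv2}, the Poincar\'e inequality, Lemma \ref{lem:trunc}.a, and the properties of $x_0$ give
\begin{gather}
w_j'\to0\ \text{ in }L^2((0,T)\times B),\qquad\nabla w_j(0)\to0\ \text{ and }\ r_jw_j'(0)\to0\ \text{ in }L^2(B),\label{eq:b1}\\
W_{k_j}(F_j(0))\to W(A(0))\ \text{ in }L^1(B).\label{eq:b2}
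\end{gather}
By \eqref{eq:leb}, the field $\nabla w_j'$ differs from the rescaling of $\nabla u_{k_j}'-\nabla u'$ by a sequence that tends to $0$ in $L^2$. A diagonal choice of $k_j$ therefore also ensures that, for all rational $t\in(0,T]$,
\begin{equation}\label{eq:b3}
\liminf_{j\to\infty}\int_0^t\!\!\int_B\eta|\nabla w_j'|^2\d z\d s\ge\delta(t)\int_B\eta\d z,\qquad\limsup_{j\to\infty}\int_0^t\|\nabla w_j'\|^2\d s\le\delta(t)|B| .
\end{equation}
By monotonicity, \eqref{eq:b3} holds at all continuity points of $\delta$ as well. In particular, $(w_j)$ is bounded in $H^1(0,T;H^1(B))$.

\subsection{Identification of the nonlinearity}
Let $a=\sup_j\|A_j\|_{L^\infty}$, and take $\xi\in C_c^\infty(\M;[0,1])$ with $\xi=1$ on $\{|F|\le a+1\}$. We split
\[
W_{k_j}=U+V_j,\qquad U=\xi W .
\]
The gradient $DU$ is bounded and globally Lipschitz. For large $j$, the function $V_j$ is nonnegative and vanishes on $\{|F|\le a+1\}$. Outside this ball, $|F-A_j|\ge1$. Lemma \ref{lem:trunc}.c thus implies
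\begin{equation}\label{eq:Vj}
|DV_j(F_j)|+|DV_j(F_j)|^{m^*}\le C\big(V_j(F_j)+|\nabla w_j|^2\big).
\end{equation}
Define
\[
y_j(t)=\int_B\eta\,\big(V_j(F_j)+|\nabla w_j|^2\big)\d z .
\]
By \eqref{eq:b1}--\eqref{eq:b2} and $U(A(0))=W(A(0))$, we have $y_j(0)\to0$.

In the rescaled variables, the equation for $u_{k_j}$ reads
\[
\rho r_j^2\,(w_j''+A_j''z)+\rho r_jc_j''=\dive\Sigma_j,\qquad\Sigma_j=\CC\nabla w_j'+DU(F_j)-DU(A_j)+DV_j(F_j).
\]
Here we have subtracted from the stress a matrix that does not depend on $z$. We test with $\eta w_j'$ on $(0,t)$. The term with $c_j''$ vanishes, and the term with $A_j''$ is $o(1)$. The term with $w_j''$ equals
\[
\frac{\rho r_j^2}2\int_B\eta\,\big(|w_j'(t)|^2-|w_j'(0)|^2\big)\d z\ge-o(1).
\]
Here and below, $o(1)$ is uniform in $t$. It follows that
\begin{equation}\label{eq:locen}
\int_0^t\!\!\int_B\eta\,\Sigma_j\cdot\nabla w_j'\d z\d s\le o(1)-\int_0^t\!\!\int_B\Sigma_j\cdot(w_j'\otimes\nabla\eta)\d z\d s .
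\end{equation}

On the right-hand side, the contribution of $\Sigma_j-DV_j(F_j)$ is $o(1)$ by \eqref{eq:b1}. For the remaining part we use \eqref{eq:Vj} and the Sobolev--Poincar\'e inequality, which applies because $(d-2)m\le2d$:
\[
\int_B|DV_j(F_j)|\,|w_j'|\,|\nabla\eta|\d z\le Cy_j^{1/m^*}\|w_j'\|_{L^m(B)}\le Cy_j^{1/m^*}\|\nabla w_j'\| .
\]

On the left-hand side of \eqref{eq:locen}, we treat the viscous term with \eqref{eq:garding} and \eqref{eq:b1}. We also use $|DU(F_j)-DU(A_j)|\le C|\nabla w_j|$ and
\[
DV_j(F_j)\cdot\nabla w_j'=\big(V_j(F_j)\big)'-DV_j(F_j)\cdot A_j' ,
\]
where the last term is controlled by \eqref{eq:V j}. We then add the inequality
\[
\int_B\eta|\nabla w_j(t)|^2\d z\le o(1)+2\int_0^t\!\!\int_B\eta|\nabla w_j||\nabla w_j'|\d z\d s
\]
and apply Young's inequality. The result is
\begin{multline}\label{eq:gron}
y_j(t)+\frac\nu2\int_0^t\!\!\int_B\eta|\nabla w_j'|^2\d z\d s\\
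\le o(1)+C\int_0^t(1+|A_j'|)\,y_j\d s+C\int_0^ty_j^{1/m^*}\|\nabla w_j'\|\d s .
\end{multline}

Since $y_j^{1/m^*}\le1+y_j$, Gronwall's lemma first shows that the $y_j$ are uniformly bounded. As $2/m^*\ge1$, this gives $y_j^{2/m^*}\le Cy_j$. With $\kappa=\frac\nu{4|B|}\int_B\eta\d z$, the last term of \eqref{eq:gron} is therefore at most
\[
\kappa\int_0^t\|\nabla w_j'\|^2\d s+C\int_0^ty_j\d s .
\]
Let $Y=\limsup_jy_j$. By \eqref{eq:b3}, Fatou's lemma, and $A_j'\to A'$ in $L^1(0,T)$, we obtain
\[
Y(t)+\kappa|B|\,\delta(t)\le C\int_0^t(1+|A'|)\,Y\d s\quad\text{for almost every }t\in(0,T).
\]
Gronwall's lemma gives $Y=0$ almost everywhere, and hence $\delta=0$ on $(0,T)$.

Lemma \ref{lem:sing} now yields $\nabla u_k'\to\nabla u'$ in $L^1(Q_t)$ for every rational $t<T$. The argument applies to any subsequence and any rational $T$. Hence the sequence in \eqref{eq:conv2} satisfies $\nabla u_k'\to\nabla u'$ in $L^s(Q_T)$ for all $T>0$ and $s<2$.

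In particular, $\nabla u_k\to\nabla u$ in measure. As $DW_k(\nabla u_k)$ is bounded in $L^{m^*}(Q_T)$, it converges to $DW(\nabla u)$ in $L^1(Q_T)$. We can thus pass to the limit in \eqref{eq:weak}. Inequality \eqref{eq:EI} follows from Lemma \ref{lem:trunc}.a and lower semicontinuity, after integration against a nonnegative function of time. This proves Theorem \ref{thm:crit}. \qed

\end{document}
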